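\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\LARGE\bf Elliptic Toda polynomials with arbitrary parameters: positivity, measures and spectra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study Zhedanov's generalized Stieltjes--Carlitz polynomials and their associated polynomials for all complex values of the parameters. We find all cases with a positive orthogonality measure and compute the measure. The two known families turn out to belong to a continuous one. For arbitrary parameters we determine the spectrum of the Jacobi matrix. It is either the zero set of an explicit entire function or the whole complex plane. The alternative is decided by the Green function of the torus and by a sharp Diophantine condition.
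\end{abstract}

\section{Elliptic Toda chain and orthogonal polynomials}

The aim of this paper is to solve the spectral problem for the elliptic polynomials of Zhedanov \cite{Z} in the whole range of their parameters. These polynomials are defined by
\begin{equation}\label{rec}
P_{n+1}(z)+b_nP_n(z)+u_nP_{n-1}(z)=zP_n(z),\qquad P_0=1,\quad P_1=z-b_0,
\end{equation}
where $q_n=q+nt$ and
\begin{equation}\label{ub}
\begin{aligned}
u_n&=(n+c)^2\bigl(\wp(t)-\wp(q_n)\bigr),\\
b_n&=\mu_1+(n+c+1)\zeta(q_{n+1})-(n+c)\zeta(q_n)-(2n+2c+1)\zeta(t).
\end{aligned}
\end{equation}
Here $\wp,\zeta$ are the Weierstrass functions of a lattice $\Lambda$, and $t,q,c,\mu_1$ are complex. For $c=0$ this is the solution of the restricted Toda chain
\[
\dot u_n=u_n(b_n-b_{n-1}),\qquad \dot b_n=u_{n+1}-u_n,\qquad u_0=0
\]
found in \cite{Z}. We have removed the parameters $w,\beta$ of that paper by rescaling the lattice and shifting $t$. For $c\ne0$ one gets the associated polynomials, with $q+ct$ renamed $q$. We always assume that
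\begin{equation}\label{nd}
t\notin\Lambda,\qquad q_n\notin\Lambda\ \ (n\ge0),\qquad c\ne-1,-2,\dots
\end{equation}
This says exactly that $u_1,u_2,\dots$ are finite and nonzero.

The main theorem of \cite{Z} and its companion give the orthogonality measure when $c=0$, the lattice is rectangular, $t$ is real and $q$ is one of two half-periods. That paper suggests that there may be no other positive cases, asks for a complete description of them, and leaves the associated polynomials open. More is known when $t$ and $q$ are both half-periods, which is the Stieltjes--Carlitz case \cite{Car}. There Valent \cite{V1,V2} found the Stieltjes function of the associated polynomials. Siegl and \v Stampach \cite{SS} treated a complex modulus with $c=0$, and showed that the spectrum is an arithmetic progression except on a circle of moduli, where it is the whole plane.

We remove these restrictions. Theorem~\ref{pos} lists all positive cases, and Theorem~\ref{meas} gives their measures for every $c$. Theorem~\ref{spec} gives the spectrum for all parameters satisfying \eqref{nd}. When $c=0$, the spectrum is an arithmetic progression for almost every complex $t$, and Theorem~\ref{period} shows that it has at most three possible directions. For a dense set of $t$ it is all of $\C$.

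Our tool is a representation of the solutions of \eqref{rec} by Laplace integrals, which we estimate by the saddle point method. For half-periods this idea is due to Siegl and \v Stampach \cite{SS}. Our integrands are genus one Baker--Akhiezer functions, as in \cite{Kr,KN}. Two difficulties are new: the contours depend on $t$, and the points $q_n$ may come arbitrarily close to the poles of the coefficients.

We first recall some facts on Jacobi matrices. Choose $a_n$ with $a_n^2=u_n$. Let $J$ be the symmetric tridiagonal matrix with diagonal $b_0,b_1,\dots$ and off-diagonal $a_1,a_2,\dots$, acting in $\ell^2$ on its maximal domain. A sequence $y_n$ satisfies the recurrence \eqref{rec} for $n\ge1$ if and only if $v_n=y_n/(a_1\cdots a_n)$ satisfies
\begin{equation}\label{sym}
a_{n+1}v_{n+1}+b_nv_n+a_nv_{n-1}=zv_n,\qquad n\ge1.
\end{equation}
For two solutions the Wronskian $a_n(v_{n-1}\tilde v_n-v_n\tilde v_{n-1})$ does not depend on $n$. Put $p_n=P_n(z)/(a_1\cdots a_n)$.

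\begin{lemma}\label{res}
A point $z$ is in the resolvent set of $J$ if and only if $p\notin\ell^2$ and \eqref{sym} has a nonzero solution $v$ with
\[
\mathcal M=\sup_N\ \sum_{m\le N}|p_m|^2\sum_{n\ge N}|v_n|^2<\infty .
\]
In that case $(z-J)^{-1}$ has the entries
\begin{equation}\label{green}
G_{mn}=G_{nm}=\frac{p_mv_n}{(z-b_0)v_0-a_1v_1},\qquad m\le n.
\end{equation}
\end{lemma}

\begin{proof}
The operator $z-J$ is injective exactly when $p\notin\ell^2$. If it is invertible, then $v=(z-J)^{-1}e_0$ solves \eqref{sym}. The columns of \eqref{green} lie in $\ell^2$ and are mapped by $z-J$ to the basis vectors, so $G$ is the resolvent. Its block $m\le N\le n$ has rank one, and bounding the norm of this block gives $\mathcal M<\infty$.

Conversely, let $p\notin\ell^2$ and $\mathcal M<\infty$. Then $v\in\ell^2$ is not proportional to $p$, so the denominator in \eqref{green} is nonzero. The weighted Hardy inequality \cite{Mu,AH} states that the triangular matrix $(v_np_m)_{m\le n}$ is bounded in $\ell^2$ when $\mathcal M<\infty$. Hence $G$ is a bounded right inverse of $z-J$.
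\end{proof}

We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of the indices, and $X\asymp Y$ if also $Y\lesssim X$.

\section{Elliptic functions}

Let $T=\C/\Lambda$, and write $\equiv$ for equality in $T$. We use three classical identities \cite{WW}:
\begin{gather}
\wp(v)-\wp(u)=\frac{\sigma(u+v)\sigma(u-v)}{\sigma^2(u)\sigma^2(v)},\label{id1}\\
\zeta(u+v)-\zeta(u)-\zeta(v)=\frac12\,\frac{\wp'(u)-\wp'(v)}{\wp(u)-\wp(v)},\label{id2}\\
\bigl(\zeta(u+v)-\zeta(u)-\zeta(v)\bigr)^2=\wp(u)+\wp(v)+\wp(u+v).\label{id3}
\end{gather}
Comparing poles and zeros in $x$ also gives
\begin{equation}\label{id4}
\zeta(y+a)-\zeta(y)-\zeta(x+a)+\zeta(x)=\frac{\sigma(a)\sigma(y-x)\sigma(x+y+a)}{\sigma(x)\sigma(y)\sigma(x+a)\sigma(y+a)}.
\end{equation}

Let $\eta:\C\to\C$ be the $\R$-linear map with $\zeta(x+\omega)=\zeta(x)+\eta(\omega)$ for $\omega\in\Lambda$. By Legendre's relation, $x\eta(y)-y\eta(x)$ is always purely imaginary. Hence the functions
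\[
Z(x)=\zeta(x)-\eta(x),\qquad \rho(x)=\bigl|\sigma(x)e^{-x\eta(x)/2}\bigr|
\]
are $\Lambda$-periodic, and $2\partial_x\log\rho=Z$. The function $\rho$ is even and is comparable to the distance from $x$ to $\Lambda$. Up to normalization, $-\log\rho$ is the Green function of $T$. Lin and Wang \cite{LW} proved that $Z$ has at most five zeros in $T$, three of which are the half-periods. There are three zeros for a rectangular lattice and five for the hexagonal one.

We also need the function
\[
\phi(x,a)=\frac{\sigma(x+a)}{\sigma(x)\sigma(a)}\,e^{-x\eta(a)} .
\]
It is meromorphic in $x$ and $\Lambda$-periodic in $a$. For $\omega\in\Lambda$ it satisfies
\begin{gather}
\phi(x+\omega,a)=\chi_\omega(a)\phi(x,a),\qquad \chi_\omega(a)=e^{a\eta(\omega)-\omega\eta(a)},\label{mult}\\
|\phi(x,a)|=\frac{\rho(x+a)}{\rho(x)\rho(a)},\qquad \partial_x\log\phi(x,a)=Z(x+a)-Z(x).\label{modphi}
\end{gather}

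Put $A_n=\wp(t)-\wp(q_n)$ and $\mu=\mu_1+\eta(q)-c\,\eta(t)$. Then \eqref{ub} becomes
\begin{equation}\label{ubZ}
u_n=(n+c)^2A_n,\qquad b_n=\mu+(n+c)B_n+Z(q_{n+1})-Z(t),
\end{equation}
where $B_n=Z(q_{n+1})-Z(q_n)-2Z(t)$. Thus, for fixed $\mu$, only the classes of $t$ and $q$ in $T$ matter. Since $T$ is compact, we can fix integers $m_k\to\infty$ with $m_kt\to0$ in $T$.

\section{Positivity of the recurrence coefficients}

By Favard's theorem \cite{Chi}, the $P_n$ have a positive orthogonality measure on $\R$ if and only if all $b_n$ are real and $u_n>0$ for $n\ge1$. Suppose this is so.

From \eqref{ubZ} we have $u_{n+m_k}/m_k^2\to A_n$ and $b_{n+m_k}/m_k\to B_n$. Hence every $B_n$ is real, and $A_n>0$ for $n\ge1$. Then $(n+c)^2>0$, so $c$ is real. By \eqref{ubZ} again, $\mu+Z(q_{n+1})-Z(t)$ is real for all $n\ge0$. Therefore $Z(q_2)-Z(q_1)$ is real, and so is $Z(t)$, because $B_1$ is real. It follows that the numbers
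\[
\beta_n=B_n+Z(t)=\zeta(q_{n+1})-\zeta(q_n)-\zeta(t)
\]
are real. For $n\ge1$, identities \eqref{id3} and \eqref{id2} give
\[
3\wp(t)=\beta_n^2+A_n+A_{n+1},\quad
\wp'(t)-\wp'(q_n)=2A_n\beta_n,\quad
\wp'(t)+\wp'(q_n)=2A_n\beta_{n-1}.
\]
So $\wp$ and $\wp'$ are real at $t$ and at every $q_n$, $n\ge1$. The equation $\wp'^2=4\wp^3-g_2\wp-g_3$ at the points $t$ and $q_1$, where $\wp$ takes different values, now shows that $g_2$ and $g_3$ are real.

Recall the real points of such a curve. They include the circle $T_0=\R/2\omega_1\Z$, where $2\omega_1$ is the least positive period. On $T_0$ the function $\wp$ decreases with the distance from $0$, and its minimum is $e_1$. There are other real points only if $\Lambda=2\omega_1\Z+2\omega_3\Z$ with $\omega_3$ purely imaginary. They then form the circle $\omega_3+T_0$, on which $\wp\le e_2<e_1$.

If $t\notin T_0$, then one of $q_1,q_2$ lies in $T_0$, and the corresponding $A_n$ is negative. Hence $t\in T_0$, and we may take $t$ real with $|t|\le\omega_1$. If $q_1\in T_0$, the points $q_n$ move around $T_0$ with step $|t|$ and so enter the arc $[-|t|,|t|]$. There $A_n\le0$, which is again impossible. Thus the lattice is rectangular and $q\in\omega_3+T_0$. The function $Z$ is real on both circles, because $Z(\bar x)=\overline{Z(x)}$ and $\bar x\equiv x$ on them. Hence $\mu$ is real.

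Conversely, under these conditions $b_n$ is real and $A_n\ge e_1-e_2>0$. This proves

\begin{theorem}\label{pos}
Assume \eqref{nd}. The polynomials $P_n$ have a positive orthogonality measure on the real line if and only if $c$ and $\mu$ are real and
\begin{equation}\label{poscond}
\Lambda=2\omega_1\Z+2\omega_3\Z,\quad \omega_3=iL,\qquad t\in\R+\Lambda,\qquad q\in\omega_3+\R+\Lambda
\end{equation}
for some $\omega_1,L>0$.
\end{theorem}

So $q$ may be any point of a circle in $T$. The two cases of \cite{Z} are the half-periods on this circle.

\section{Integral solutions of the recurrence relation}

We return to arbitrary complex parameters. Since $\mu$ only translates $z$, we take $\mu=0$ from now on. Put
\[
E(x)=-\phi(x,-t)=\frac{\sigma(x-t)}{\sigma(x)\sigma(t)}\,e^{x\eta(t)},\qquad f_n(x)=E(x)^{n+c}\phi(x,q_n).
\]

\begin{lemma}\label{diff}
For $n\ge0$,
\begin{equation}\label{fprime}
f_n'=(n+c+1)f_{n+1}+b_nf_n+(n+c)A_nf_{n-1},
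\end{equation}
where $A_0f_{-1}$ stands for $\phi(t,q)E(x)^c\phi(x-t,q)$.
\end{lemma}

\begin{proof}
Using \eqref{id1} in the second line, we have
\begin{align}
\frac{f_{n+1}}{f_n}&=\frac{\sigma(x-t)\sigma(x+q_{n+1})\sigma(q_n)}{\sigma(x)\sigma(x+q_n)\sigma(t)\sigma(q_{n+1})}
=\zeta(x+q_n)-\zeta(x)-\zeta(q_{n+1})+\zeta(t),\label{up}\\
\frac{A_nf_{n-1}}{f_n}&=\frac{\sigma(x)\sigma(x+q_{n-1})\sigma(q_{n+1})}{\sigma(x-t)\sigma(x+q_n)\sigma(t)\sigma(q_n)}
=\zeta(x-t)-\zeta(x+q_n)+\zeta(q_n)+\zeta(t).\notag
\end{align}
In each line the last two expressions are elliptic in $x$, with the same simple poles and residues. They vanish at $x=t$ in the first line and at $x=0$ in the second, so they are equal. On the other hand,
\[
f_n'/f_n=(n+c)\zeta(x-t)-(n+c+1)\zeta(x)+\zeta(x+q_n)+c\,\eta(t)-\eta(q).
\]
Since $\mu_1=c\,\eta(t)-\eta(q)$, these three formulas give \eqref{fprime}.
\end{proof}

To choose the contours, consider
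\[
g(x)=\log\rho(x-t)-\log\rho(x),\qquad\text{so that}\quad |E|=e^{g}/\rho(t).
\]
This function is harmonic on $T\setminus\{0,t\}$. It tends to $+\infty$ at $0$ and to $-\infty$ at $t$, and $g(t-x)=-g(x)$. Its critical points are the zeros of
\[
E'/E=Z(x-t)-Z(x),
\]
an elliptic function of order two. There are two of them, $x_+$ and $x_-$, with $x_++x_-\equiv t$. We label them so that
\[
g(x_\pm)=\pm\gamma,\qquad\gamma\ge0 .
\]
There are three cases, which depend only on $\Lambda$ and $t$:
\[
\text{(i) }\gamma>0;\qquad
\text{(ii) }\gamma=0,\ x_+\not\equiv x_-;\qquad
\text{(iii) }x_+\equiv x_-\equiv x_0 .
\]
Case (iii) means that $t\equiv2x_0$ and $Z(x_0)=0$. By \cite{LW} it occurs for at most two points $t\in T$.

A path of steepest descent of $g$ ends at $t$ or at a lower critical point. Near $t$ it is a ray in the local coordinate $E$.

In cases (i) and (ii), two such paths leave each of $x_\pm$. Let $C^\pm$ be their union, oriented as one path through $x_\pm$. If a path from $x_+$ runs into $x_-$, we continue it along a path leaving $x_-$.

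In case (iii) there is a local coordinate $\xi$ with $E(x)=E(x_0)e^{-\xi^3}$. Since $E'/E$ is even about $x_0$, the difference $x-x_0$ is odd in $\xi$. Three paths $C_0,C_1,C_2$ leave $x_0$ along $\arg\xi=2\pi j/3$. We put
\[
C^\pm=\sum_{j=0}^2\varepsilon^{\mp j}C_j,\qquad \varepsilon=e^{2\pi i/3}.
\]
In all cases we lift the contours to $\C$ and fix a continuous branch of $\log E$ on each. Their ends lie in $t+\Lambda$.

\begin{lemma}\label{top}
In cases (i) and (ii) the lift of $C^-$ can be taken to be a simple arc from $t$ to $t+\omega$, where $\omega$ is a primitive period. In case (iii) the three lifted paths have distinct ends. In case (i), every noncontractible simple closed curve in $T$ on which $g<0$ has class $\pm\omega$.
\end{lemma}

\begin{proof}
Two descending paths from $x_-$ form a simple closed curve in $T$ on which $g\le g(x_-)$. Suppose that it separates $T$. Then $g\le g(x_-)$ on the side not containing $0$, by the maximum principle. But an ascending direction leaves $x_-$ on each side. So the curve does not separate, and its class is a primitive period. This proves the first two statements. In case (i) we have $g\ge\gamma>0$ on the curve $t-C^-$. A curve on which $g<0$ misses it, so their classes are parallel.
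\end{proof}

Now define
\begin{equation}\label{y}
y_n^\pm(z)=\Gamma(n+c+1)\int_{C^\pm}e^{-zx}f_n(x)\,dx,\qquad n\ge0.
\end{equation}
Near an end $t'$ the integrand is $(x-t')^{n+c}$ times a holomorphic function. So the integral converges for $\Re c>-1$, and it continues analytically to all $c\ne-1,-2,\dots$. All integrals below are understood in this sense. They are entire in $z$.

For $\Re c>0$, multiply \eqref{fprime} by $e^{-zx}$ and integrate by parts. There are no boundary terms; in case (iii) those at $x_0$ cancel because the weights add up to zero. Hence $y_n^\pm$ satisfy \eqref{rec} for $n\ge1$, and by continuation they do so for all $c$. For $n=0$ the same computation evaluates
\[
\Delta(z)=(z-b_0)y_0^-(z)-y_1^-(z).
\]
The result is
\begin{equation}\label{Delta}
\Delta(z)=
\begin{cases}
\displaystyle c\,\Gamma(c+1)\,\phi(t,q)\int_{C^-}e^{-zx}E(x)^c\phi(x-t,q)\,dx,&c\ne0,\\[3mm]
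-\bigl[e^{-zx}\phi(x,q)\bigr]_{C^-},&c=0,
\end{cases}
\end{equation}
where the bracket is the increment along $C^-$. For $c=0$ in case (i) this reads
\begin{equation}\label{Delta0}
\Delta(z)=e^{-zt}\phi(t,q)\bigl(1-\chi_\omega(q)e^{-z\omega}\bigr).
\end{equation}
For $c=0$ in case (iii), $\Delta$ is a sum of three exponentials.

\begin{lemma}\label{nonzero}
The entire function $\Delta$ is not identically zero.
\end{lemma}

\begin{proof}
We have $\phi(t,q)\ne0$ by \eqref{nd}. For $c=0$, Lemma~\ref{top} shows that $\Delta$ is a nontrivial combination of distinct exponentials.

Let $c\ne0$ and suppose that $\Delta$ vanishes identically. Differentiating at $z=0$, we get $\int_{C^-}R(x)E^c\phi(x-t,q)\,dx=0$ for all polynomials $R$. Fix a nonzero polynomial $R_0$ vanishing to high order at the ends. Then $R_0E^c\phi(x-t,q)\,dx$, with the weights of $C^-$, is a nonzero finite measure that annihilates all polynomials. It is carried by an arc, or by three arcs with one common point. On such a set the polynomials are dense among the continuous functions, by Mergelyan's theorem \cite{Ru}. This is a contradiction.
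\end{proof}

\section{The spectrum for arbitrary parameters}

Put
\[
d_n=\rho(q_n)\asymp\operatorname{dist}(q+nt,\Lambda).
\]
The $d_n$ are bounded. Since $t\notin\Lambda$, there is $\delta>0$ such that the set $\mathcal N=\{n:d_n\ge\delta\}$ contains one of any two consecutive indices. In particular $d_nd_{n+1}\asymp\min(d_n,d_{n+1})$. By \eqref{id1},
\begin{equation}\label{an}
|a_n|=\frac{|n+c|}{\rho(t)}\frac{\sqrt{d_{n-1}d_{n+1}}}{d_n},\qquad
|a_1\cdots a_n|\asymp\frac{|\Gamma(n+c+1)|}{\rho(t)^n}\sqrt{\frac{d_{n+1}}{d_n}} .
\end{equation}
Thus $\sum|a_n|^{-1}=\infty$. By Carleman's criterion \cite{Be}, the minimal and maximal operators of our matrix coincide, so there is no ambiguity in the choice of $J$.

\medskip
\noindent\emph{Asymptotics of the solutions.}
Put $\varphi_n(x)=d_n\phi(x,q_n)$. By \eqref{modphi}, $|\varphi_n(x)|=\rho(x+q_n)/\rho(x)$. So the holomorphic functions $\varphi_n$ are bounded on compact subsets of $\C\setminus\Lambda$, uniformly in $n$. On $C^\pm$ the maximum of $|E|$ is attained only at $x_\pm$. Laplace's method \cite{Ol} therefore applies to \eqref{y} with an error uniform in $q_n$, and gives
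\begin{equation}\label{asy}
y_n^\pm=\kappa_\pm(z)\,\frac{\Gamma(n+c+1)E(x_\pm)^n}{d_n\,n^{\alpha_\pm}}\,\bigl(\theta_n^\pm+O(1/n)\bigr),\qquad\kappa_\pm(z)\ne0,
\end{equation}
locally uniformly in $z$. Here $x_\pm$ are the lifts lying on the contours. In cases (i) and (ii),
\[
\alpha_\pm=\tfrac12,\qquad\theta_n^\pm=\varphi_n(x_\pm).
\]
In case (iii), expand $e^{-zx}E^c\varphi_n\,dx/d\xi$ in powers of $\xi$. The power $\xi^k$ contributes $\frac13\varepsilon^{j(k+1)}\Gamma(\frac{k+1}3)n^{-(k+1)/3}$ on $C_j$. So $C^+$ keeps only $k=0,3,\dots$, and $C^-$ keeps only $k=1,4,\dots$. Since $x-x_0$ is odd in $\xi$ and $E'(x_0)=0$, we obtain \eqref{asy} with
\[
\alpha_+=\tfrac13,\quad\theta_n^+=\varphi_n(x_0),\qquad
\alpha_-=\tfrac23,\quad\theta_n^-=\varphi_n'(x_0)-z\varphi_n(x_0).
\]
In all cases the $\theta_n^\pm$ are bounded.

The solutions $y^+$ and $y^-$ are linearly independent for every $z$. To see this, put
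\[
W(x,y)=\phi(x,q)E(y)\phi(y,q_1)-\phi(y,q)E(x)\phi(x,q_1).
\]
By \eqref{up} and \eqref{id4},
\[
W(x,y)=\frac{\sigma(y-x)\sigma(x+y+q)}{\sigma(q)\sigma^2(x)\sigma^2(y)}\,e^{-(x+y)\eta(q)} .
\]
Let $n\to\infty$ along the sequence $m_k$, so that $q_n\to q$ in $T$. By \eqref{asy},
\[
\frac{n\,(y_n^+y_{n+1}^--y_{n+1}^+y_n^-)}{\kappa_+\kappa_-\Gamma(n+c+1)\Gamma(n+c+2)\bigl(E(x_+)E(x_-)\bigr)^n}
\]
tends to $W(x_+,x_-)$ in cases (i) and (ii), and to $\partial_yW(x_0,x_0)$ in case (iii). Neither limit is zero, because $x_++x_-+q\equiv q_1\not\equiv0$.

Put $v_n^\pm=y_n^\pm/(a_1\cdots a_n)$ and $\lambda_n^\pm=e^{\pm n\gamma}n^{-\alpha_\pm}$. Note that $\lambda_n^+\lambda_n^-=1/n$. From \eqref{an} and \eqref{asy},
\begin{equation}\label{v}
|v_n^\pm|\asymp\frac{\lambda_n^\pm}{\sqrt{d_nd_{n+1}}}\,\bigl|\theta_n^\pm+O(1/n)\bigr| .
\end{equation}
Hence $|a_n|(|v_{n-1}^\mp|+|v_n^\mp|)\lesssim n\lambda_n^\mp$ for $n\in\mathcal N$. The Wronskian of two independent solutions is a nonzero constant. So every solution $v$ that is not a multiple of $v^\mp$ satisfies
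\begin{equation}\label{low}
|v_{n-1}|+|v_n|\gtrsim\lambda_n^\pm,\qquad n\in\mathcal N.
\end{equation}
In every case $\sum_{n\in\mathcal N}(\lambda_n^+)^2=\infty$. Therefore only multiples of $v^-$ can belong to $\ell^2$.

\medskip
\noindent\emph{Case (ii).}
Here $\lambda_n^-=n^{-1/2}$, so \eqref{low} shows that $v^-\notin\ell^2$ either. By Lemma~\ref{res}, every $z$ is in the spectrum.

\medskip
\noindent\emph{A reduction in cases (i) and (iii).}
We have $\Delta(z)=0$ exactly when $v^-$ is proportional to $p$. Then either $p\in\ell^2$ or no nonzero solution is in $\ell^2$, so $z$ is in the spectrum.

Let $\Delta(z)\ne0$. Then $p=K_+v^++K_-v^-$ with $K_+\ne0$, and $p\notin\ell^2$. By Lemma~\ref{res}, $z$ is in the resolvent set if and only if $\mathcal M<\infty$ for $v=v^-$. The matrix \eqref{green} is $G_{mn}=p_mv_n^-/\Delta$. Since $\lambda_n^-/\lambda_n^+\to0$,
\begin{equation}\label{p}
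|p_n|\asymp\frac{\lambda_n^+}{\sqrt{d_nd_{n+1}}}\,\bigl|\theta_n^++o(1)\bigr| ,
\end{equation}
and in case (i) the error term is $O(1/n)$.

For fixed $x\notin\Lambda$, \eqref{modphi} gives $|\varphi_n(x)|\to1$ and $\varphi_n'(x)\to0$ as $d_n\to0$. So there is $\delta'\in(0,\delta)$ such that
\begin{equation}\label{theta}
|\theta_n^\pm|\asymp1\quad\text{and}\quad d_{n+1}\asymp1\qquad\text{when } d_n<\delta',
\end{equation}
provided that $z\ne0$ in case (iii).

\medskip
\noindent\emph{Case (i).}
By \eqref{v} and \eqref{p},
\[
|G_{mn}|\lesssim s_ms_ne^{-\gamma|m-n|},\qquad s_n=\bigl((n+1)d_nd_{n+1}\bigr)^{-1/2}.
\]
If $\liminf nd_n>0$, then $s_n$ is bounded and $\mathcal M<\infty$. If $nd_n\to\infty$, then $s_n\to0$ and $G$ is compact. In the other direction, \eqref{theta} gives
\[
|G_{nn}|\asymp\frac1{nd_n}\qquad\text{for large $n$ with } d_n<\delta'.
\]
So $G$ is unbounded if $\liminf nd_n=0$, and it is not compact if $\liminf nd_n<\infty$.

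\medskip
\noindent\emph{Case (iii).}
Suppose that $\sum_{n\le N}1/d_n=O(N)$. We have $1/(d_nd_{n+1})\lesssim1/d_n+1/d_{n+1}$, so \eqref{v} and \eqref{p} give
\begin{equation}\label{dy}
\sum_{N\le n\le2N}|p_n|^2\lesssim N^{1/3},\qquad\sum_{N\le n\le2N}|v_n^-|^2\lesssim N^{-1/3}.
\end{equation}
Summing over dyadic blocks, we get $\mathcal M<\infty$.

By \eqref{low}, the reverse inequalities in \eqref{dy} hold for large $N$ without any assumption on $d_n$. So the blocks $N\le m\le2N\le n\le4N$ of $G$ have norms bounded below, and $G$ is never compact.

Finally, suppose that some $z\ne0$ is in the resolvent set. Then $\mathcal M<\infty$, and the lower bound for $p$ gives $\sum_{n\ge N}|v_n^-|^2\lesssim N^{-1/3}$. By \eqref{theta}, $|v_n^-|^2\gtrsim n^{-4/3}/d_n$ for large $n$ with $d_n<\delta'$. Hence $\sum_{N\le n\le2N}1/d_n=O(N)$, and so $\sum_{n\le N}1/d_n=O(N)$. If this bound fails, the spectrum therefore contains all $z\ne0$. Being closed, it is $\C$.

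\medskip
When the arithmetic conditions of cases (i) and (iii) hold, \eqref{v} shows that $v^-\in\ell^2$ for every $z$. The zeros of $\Delta$ are then eigenvalues, and they are isolated by Lemma~\ref{nonzero}. We have proved the main result.

\begin{theorem}\label{spec}
Let $\Lambda,t,q,c$ be arbitrary subject to \eqref{nd}, and let $\mu=0$. The spectrum of $J$ is the whole complex plane, except in exactly the following two situations:
\begin{itemize}
\item case (i) holds and $\liminf_{n\to\infty}n\operatorname{dist}(q+nt,\Lambda)>0$;
\item case (iii) holds and $\sum_{n\le N}\operatorname{dist}(q+nt,\Lambda)^{-1}=O(N)$.
\end{itemize}
In both situations the spectrum consists of isolated eigenvalues, namely the zeros of the entire function \eqref{Delta}. The Stieltjes function $G_{00}$ equals
\begin{equation}\label{F}
F(z)=y_0^-(z)/\Delta(z).
\end{equation}
The resolvent exists and is compact if and only if case (i) holds and $n\operatorname{dist}(q+nt,\Lambda)\to\infty$. In the first situation with $c=0$, the eigenvalues are
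\begin{equation}\label{zk}
z_k=\frac{q\eta(\omega)-\omega\eta(q)+2\pi ik}{\omega},\qquad k\in\Z .
\end{equation}
\end{theorem}

\section{The orthogonality measure in the positive case}

\begin{lemma}\label{strip}
Let $\Lambda$ be as in \eqref{poscond} and $0<t<2\omega_1$. Then $g<0$ in the strip $t/2<\Re x<t/2+\omega_1$, and $g>0$ in the complementary open strip of $T$. Case (i) holds with $\omega=2\omega_3$, and $C^-$ can be replaced by the segment $[t,t+2\omega_3]$.
\end{lemma}

\begin{proof}
We have $\rho(-\bar x)=\rho(x)$, and $x-t\equiv-\bar x$ on both edges of the strip. So $g=0$ there. The strip contains $t$ and its complement contains $0$, so the maximum principle gives the signs.

The function $g$ is symmetric about the lines $\Im x\in L\Z$. Its minimum on the line $\Im x=L$ is therefore a critical point, and the critical value is negative. This point is $x_-$, and $\gamma>0$. The descending paths leave it vertically. They cannot leave the strip or cross a line of symmetry, so they end at $t$ and $t+2\omega_3$. The part of the strip with $0<\Im x<2L$ contains no zero or pole of $E$, so the contour can be straightened.
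\end{proof}

Now assume the conditions of Theorem~\ref{pos}, with $\mu=0$, $0<t<2\omega_1$ and $q=\omega_3+r$, $r\in\R$. Then $d_n\asymp1$ and $u_n=O(n^2)$. By Carleman's criterion the moment problem is determinate and $J$ is self-adjoint. By Theorem~\ref{spec} and Lemma~\ref{strip}, its resolvent is compact, and \eqref{F} is the Stieltjes transform of the measure. At a zero of $\Delta$ the solution $y^-$ is a nonzero multiple of $P_n$, so $y_0^-\ne0$. Since $F$ has only real simple poles, the zeros of $\Delta$ are real and simple. The masses are the residues of $F$.

For $c=0$ these residues are elementary. Legendre's relation $\omega_3\eta(2\omega_1)-\omega_1\eta(2\omega_3)=\pi i$ gives
\[
\chi_{2\omega_1}(q)=-1,\qquad \chi_{2\omega_3}(q)=e^{-\pi ir/\omega_1}.
\]
So the zeros of \eqref{Delta0} are $z_k=\frac\pi L\bigl(k-\frac r{2\omega_1}\bigr)$, and the mass at $z_k$ is
\[
M_k=\frac{e^{tz_k}I_k}{2iL\,\phi(t,q)},\qquad I_k=\int_t^{t+2\omega_3}e^{-z_kx}\phi(x,q)\,dx .
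\]
The integrand has period $2\omega_3$. Moving the line of integration by $-2\omega_1$ multiplies the integral by $-e^{2\omega_1z_k}$, and crosses one pole per period, with residue $1$. Hence $(1+e^{2\omega_1z_k})I_k=2\pi i$. This is the classical computation of the Fourier coefficients of $\phi$; see also \cite{TZ}. We obtain

\begin{theorem}\label{meas}
Let $\Lambda$ be as in \eqref{poscond}, $0<t<2\omega_1$, $q=\omega_3+r$ and $\mu=0$, where $r$ and $c\ne-1,-2,\dots$ are real. The moment problem is determinate, and
\[
\sum_kM_kP_n(z_k)P_m(z_k)=u_1\cdots u_n\,\delta_{nm}.
\]
For $c=0$,
\[
z_k=\frac\pi L\Bigl(k-\frac r{2\omega_1}\Bigr),\qquad
M_k=\frac{\pi}{L\,\phi(t,q)}\,\frac{e^{tz_k}}{1+e^{2\omega_1z_k}},\qquad k\in\Z.
\]
For $c\ne0$,
\[
\sum_k\frac{M_k}{z-z_k}=
\frac{\displaystyle\int_t^{t+2\omega_3}e^{-zx}E(x)^c\phi(x,q)\,dx}
{\displaystyle c\,\phi(t,q)\int_t^{t+2\omega_3}e^{-zx}E(x)^c\phi(x-t,q)\,dx},
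\]
and the $z_k$ are the zeros of the denominator, all real and simple.
\end{theorem}

By Theorem~\ref{pos}, these are all the positive cases up to a real translation of $z$. The measures of \cite{Z} correspond to $c=0$ with $r=\omega_1$ or $r=0$; the time of that paper is $t-\omega_1$.

\section{The possible periods}

In case (i), Lemma~\ref{top} defines the period $\omega$ topologically. We now show that there are very few candidates for it.

\begin{lemma}\label{rect}
If $\Lambda$ is rectangular and case (i) holds, then $\omega$ is a side of the fundamental rectangle.
\end{lemma}

\begin{proof}
After a rotation, $\Lambda$ is as in \eqref{poscond}. Write $t=t_1+it_2$ with $0\le t_1<2\omega_1$ and $0\le t_2<2L$. If $t_1t_2=0$, apply Lemma~\ref{strip} or its rotation by a right angle. Otherwise consider the closed strips
\[
S_1=\{t_1/2\le\Re x\le t_1/2+\omega_1\},\qquad S_2=\{t_2/2\le\Im x\le t_2/2+L\}
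\]
in $T$, and write
\[
g(x)=\log\frac{\rho(x-t)}{\rho(x-it_2)}+\log\frac{\rho(x-it_2)}{\rho(x)} .
\]
Lemma~\ref{strip}, applied to each term, shows that $g\le0$ on the rectangle $S_1\cap S_2$ and $g\ge0$ outside $S_1\cup S_2$. Hence $C^-\subset S_1\cup S_2$.

If $\omega$ is not real, then $C^-$ crosses the complement of $S_2$ from one edge to the other, and it does so inside $S_1$. Close up this crossing through $S_1\cap S_2$. The resulting curve has class $\pm2\omega_3$, and $g\le0$ on it. It misses $t-C^-$, so $\omega=\pm2\omega_3$.
\end{proof}

For a general lattice in case (i), rescale so that $\omega=1$ and $\Lambda=\Z+\tau\Z$ with $\Im\tau>0$. Write $t=t_1+t_2\tau$ with $t_1,t_2$ real. We keep $t_1,t_2$ fixed and vary $\tau$. Let $U$ be the set of $\tau$ for which case (i) holds with period $\pm1$.

The number $\gamma$ is continuous in $\tau$. Where $\gamma>0$, the class of $\omega$ is locally constant, by the last statement of Lemma~\ref{top}. So $U$ is open, and $\gamma=0$ at its boundary points in the upper half-plane. Since $\eta(t)=t_1\eta(1)+t_2\eta(\tau)$, the function $E$ is holomorphic in $\tau$, and so are the simple zeros $x_\pm$ of $E'/E$. Hence
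\[
\gamma=\tfrac12\log|E(x_+)/E(x_-)|
\]
is harmonic in $U$.

Next we show that
\begin{equation}\label{gb}
\gamma\le\tfrac\pi4\Im\tau\qquad\text{in }U.
\end{equation}
Put $h=\max(-\gamma,\min(g,\gamma))$. The flux of $\nabla g$ through each regular level set is $2\pi$, so $\iint_T|\nabla h|^2=4\pi\gamma$. On the cylinder $\C/\Z$, the loops $C^-$ and $C^-+\tau$ bound an annulus of area $\Im\tau$. They are separated by a lift of $t-C^-$. Every vertical line crosses this annulus, and along the crossing $h$ passes from $-\gamma$ to $\gamma$ and back. Therefore
\[
4\gamma\le\iint_T|\nabla h|\le(4\pi\gamma\Im\tau)^{1/2},
\]
which is \eqref{gb}.

On a semicircle $|\tau-k-\frac12|=\frac12$, $k\in\Z$, the lattice is rectangular and $1$ is a diagonal. By Lemma~\ref{rect}, $U$ misses these semicircles. Suppose that a component of $U$ lies under one of them. By \eqref{gb}, the positive harmonic function $\gamma$ tends to zero on the whole boundary of this component, which is impossible.

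So, after an integer shift of $\tau$, we have $0\le\Re\tau\le1$ and $|\tau-\frac12|>\frac12$. The triangle with vertices $0,1,\tau$ then has no obtuse angle. By the reduction theory of plane lattices, a nonrectangular lattice has only one such fundamental triangle, up to translation and central symmetry. We thus have

\begin{theorem}\label{period}
In case (i), $\omega$ is a side of a fundamental triangle of $\Lambda$ with no obtuse angle. As $t$ varies, it takes at most three values up to sign, and at most two if $\Lambda$ is rectangular.
\end{theorem}

\section{Special choices of $t$ and continued fractions}

If $t$ has finite order in $T$, then $d_n$ is periodic and both arithmetic conditions of Theorem~\ref{spec} hold.

In particular, let $\omega_1,\omega_2,\omega_3$ be the half-periods of any lattice, let $e_j=\wp(\omega_j)$, and take $t=\omega_1$. Then $E^2$ is proportional to $\wp(x)-e_1$, and the critical points are $\omega_2$ and $\omega_3$. So case (ii) holds when $|e_1-e_2|=|e_1-e_3|$, and case (i) holds otherwise. For $q=\omega_2$ and $c=0$ this is the transition found in \cite{SS}.

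For general $t$ the picture is different.

\begin{corollary}
Fix $\Lambda$, $q\notin\Lambda$ and $c\ne-1,-2,\dots$. For almost every $t\in\C$, case (i) holds and $J$ has compact resolvent. For all $t$ in a dense $G_\delta$ set, the spectrum of $J$ is $\C$.
\end{corollary}

\begin{proof}
Near a point $t$ of case (ii), choose a critical point $x(t)$ depending smoothly on $t$. The critical value $g(x(t))$ has $\partial_t$-derivative $-\frac12Z(x(t)-t)$. If this vanishes, then $Z(x(t))=0$ as well, so $t$ is a difference of two zeros of $Z$. There are finitely many such $t$ in $T$. Near any other point, the set where $\gamma=0$ is a smooth curve. Hence case (i) holds almost everywhere.

For each $K$, the set $\{t\in T:nd_n<K\}$ has area $O(n^{-2})$. By the Borel--Cantelli lemma, $nd_n\to\infty$ for almost every $t$.

On the other hand, the open sets $\bigcup_{n\ge k}\{t:nd_n<1/k\}$ are dense, since they contain $(\Lambda-q)/n$ for all $n\ge k$. On their intersection, with the countably many $t$ violating \eqref{nd} removed, both arithmetic conditions of Theorem~\ref{spec} fail.
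\end{proof}

For the restricted Toda chain we have $c=0$ and $\mu_1$ fixed. In that normalization the eigenvalues \eqref{zk} are $\mu_1+(q\eta(\omega)+2\pi ik)/\omega$. They depend on $t$ only through $\omega$. So for almost all complex times the spectrum is one of at most three fixed progressions.

In \cite{Z} the continued fraction with coefficients $b_n,u_n$ is identified with a formal Laplace transform. Our estimates also give its analytic meaning.

\begin{corollary}
In case (i), suppose that $n\operatorname{dist}(x_++q_n,\Lambda)\to\infty$. Then
\[
\cfrac{1}{z-b_0-\cfrac{u_1}{z-b_1-\cfrac{u_2}{z-b_2-\cdots}}}=\frac{y_0^-(z)}{\Delta(z)}
\]
locally uniformly away from the zeros of $\Delta$. The error of the $n$-th convergent is $O(ne^{-2n\gamma})$.
\end{corollary}

\begin{proof}
Let $Q_n$ be the solution of the recurrence with $Q_0=0$ and $Q_1=1$, so that the convergents are $Q_n/P_n$. With $F=y_0^-/\Delta$, comparing initial values gives $y_n^-/\Delta=FP_n-Q_n$. Hence the error is $v_n^-/(\Delta p_n)$. By hypothesis $n|\theta_n^+|\to\infty$, so the claim follows from \eqref{v} and \eqref{p}.
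\end{proof}

For each $t$ in case (i), the hypothesis holds for almost every $q$, again by the Borel--Cantelli lemma.

\section{Concluding remarks}

Theorems \ref{pos}--\ref{meas} cover every nondegenerate lattice and every choice of parameters for which the recurrence does not break off. We have not treated the trigonometric and rational limits, or the terminating cases excluded by \eqref{nd}. In particular, the questions of \cite{Z} about the nodes and weights of finite orthogonality relations are not answered here. Other elliptic solutions of the restricted chain, connected with Lam\'e polynomials, are studied in \cite{VZ}.

Theorem~\ref{period} leaves at most three candidates for $\omega$, and Lemma~\ref{top} selects one of them through the sign of $g$. We do not have a closed formula for this choice. It would be interesting to know whether three periods occur exactly when the Green function has five critical points.

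\end{document}
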